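\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\dbar}{\overline\partial}
\newcommand{\ddb}{i\partial\overline\partial}
\newcommand{\Hess}{\operatorname{Hess}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Bergman kernel bounds from H\"ormander's estimate]{Explicit lower bounds for the Bergman kernel from H\"ormander's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xu Wang's explicit lower bounds for the Bergman kernel of a positive line bundle, in every dimension. The main step is to apply H\"ormander's estimate to the extremal section itself. Neither an Ohsawa--Takegoshi theorem nor Berndtsson's convexity theorem is used.
\end{abstract}

\maketitle
\tableofcontents

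\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$, with canonical bundle $K_X$, and let $(L,e^{-\phi})$ be a positive line bundle on $X$. Write $\omega_\phi:=\ddb\phi$ and ${\rm MA}_\phi:=\omega_\phi^n/n!$. The \emph{Bergman kernel form} and the \emph{Bergman kernel function} are
\[
{\rm K}_\phi(x):=\sup_{u\in H^0(X,K_X+L)}\frac{(u\wedge\bar u\,e^{-\phi})(x)}{\int_X u\wedge\bar u\,e^{-\phi}},
\qquad
{\rm B}_\phi(x):=\sup_{u\in H^0(X,L)}\frac{(|u|^2e^{-\phi})(x)}{\int_X|u|^2e^{-\phi}\,{\rm MA}_\phi}.
\]
Their asymptotics for high powers of $L$ go back to Tian \cite{T}, and uniform lower bounds (partial $C^0$-estimates) with inexplicit constants were obtained by Donaldson--Sun \cite{DS}. Wang \cite{W} found explicit constants under an upper bound for the sectional curvature. We shall prove his theorems in the following form, where $L_0$ is the infimum of the lengths of the nonconstant closed geodesics of $\omega_\phi$.

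\medskip\noindent
\textbf{Theorem A.} \emph{If $\omega_\phi$ has sectional curvature at most $1/n$ and $L_0\geq 2\pi\sqrt n$, then}
\[
{\rm K}_\phi/{\rm MA}_\phi\geq \frac{n!}{(4\pi n)^n}.
\]

\medskip\noindent
\textbf{Theorem B.} \emph{If $\omega_\phi$ has sectional curvature at most $1/(2n)$, $L_0\geq2\pi\sqrt{2n}$ and ${\rm Ric}\,\omega_\phi\geq-\omega_\phi/2$, then}
\[
{\rm B}_\phi\geq\frac{n!}{(8\pi n)^n}.
\]

\medskip\noindent
\textbf{Remark.} \emph{These statements contain Theorems A, B, An and Bn of \cite{W}. Those have $1/2$ in place of $n!$, and Theorems An and Bn require the stronger curvature bounds $1/(4n)$ and $1/(8n)$. Our contribution is the proof rather than the constants. For $n=1$, the sharp constant $1/(4\pi)$ in Theorem A is due to He--Testorf--Wang \cite{HTW}. For $n\geq2$ and curvature at most $1/(4n)$, Testorf \cite[Theorem B(n)]{Te} obtains Theorem A with the larger numerator $(2n-1)!/(n-1)!$.}

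\medskip

The proofs in \cite{W,HTW,Te} pass through a sharp Ohsawa--Takegoshi theorem, obtained by the Berndtsson--Lempert method \cite{BL}. In that method one takes a family of weights concentrating at a point, deduces from Berndtsson's theorem \cite{B} that the logarithm of the Bergman kernel is convex in the parameter, and uses the asymptotics of these kernels to turn convexity into monotonicity. Here we check the monotonicity directly. The first derivative of the minimal $L^2$ integral is a difference of two integrals, and these are the two sides of H\"ormander's estimate; see \eqref{eq:derivative} and \eqref{eq:key}. Apart from that estimate, we quote only the Riemannian Hessian comparison theorem and Klingenberg's bound for the injectivity radius.

Several ideas are borrowed. The use of these two Riemannian results, and of the function $\log\sin^2(r/2)$ of the distance $r$, comes from \cite{W}. Monotonicity along concentrating weights is the strategy of \cite{BL}, and for $n=1$ our weights are those of \cite{Te}. Moving an orthogonality relation from one weight to another is a device of Berndtsson--Charpentier \cite{BC}. The closest analytic argument is that of Chen \cite{C}, who derives sharp extension from a hyperplane $\{z_n=0\}$ in a pseudoconvex domain by a discrete iteration of H\"ormander's estimate. His iteration corrects a section using the bounded holomorphic function $z_n$, which has no counterpart on $X$. We put a pole in the weight instead, and the extremal section then needs no correction.

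\section{Hessian comparison}

Let $(X,\omega)$ be a compact K\"ahler manifold with Riemannian metric $g=\omega(\cdot,J\cdot)$. Fix $x\in X$, let ${\rm inj}(x)$ be the injectivity radius at $x$, and put $r:=d(x,\cdot)$. We recall two classical facts (see \cite[Section 6.4]{P}).

\begin{theorem}\label{th:riem}
On a compact Riemannian manifold with sectional curvature at most $1$:
\begin{enumerate}
\item $\Hess r\geq\cot r\,(g-dr\otimes dr)$ wherever $0<r<\min\{\pi,{\rm inj}(x)\}$;
\item {\rm (Klingenberg)} if all nonconstant closed geodesics have length at least $2\pi$, then ${\rm inj}(x)\geq\pi$ for every $x$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:h}
Suppose that $\omega$ has sectional curvature at most $1$ and that ${\rm inj}(x)>\pi$. Put
\[
\rho:=\sin^2\frac{\min\{r,\pi\}}2,\qquad h:=\rho^n,\qquad \theta:=\frac n2\,\omega.
\]
Then $h:X\to[0,1]$ is of class $C^{1,1}$ and vanishes only at $x$, and almost everywhere
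\begin{equation}\label{eq:h}
\ddb\log h\geq-\theta,\qquad i\partial h\wedge\dbar h\leq h(1-h)\,\theta.
\end{equation}
\end{corollary}

\begin{proof}
The function $\rho$ is smooth off the hypersurface $\{r=\pi\}$. It is $C^{1,1}$ across this hypersurface, because $r$ is smooth there and $\sin^2(r/2)$ has a critical point at $r=\pi$. On $\{r>\pi\}$ we have $h=1$ and \eqref{eq:h} is trivial. On $\{0<r<\pi\}$ we have $\rho=(1-\cos r)/2$, so Theorem \ref{th:riem}(1) gives
\[
\Hess\rho\geq\tfrac12\cos r\;g=\tfrac12(1-2\rho)\,g,\qquad |d\rho|^2=\rho(1-\rho).
\]
Since $\omega$ is K\"ahler, for every real tangent vector $V$,
\begin{align*}
2\,\ddb\rho\,(V,JV)&=\Hess\rho\,(V,V)+\Hess\rho\,(JV,JV),\\
2\,(i\partial\rho\wedge\dbar\rho)(V,JV)&=d\rho(V)^2+d\rho(JV)^2.
\end{align*}
Thus $\ddb\rho\geq(1-2\rho)\,\omega/2$ and $i\partial\rho\wedge\dbar\rho\leq\rho(1-\rho)\,\omega/2$. It follows that
\[
\ddb\log h\geq\frac{(1-2\rho)-(1-\rho)}{\rho}\,\theta=-\theta,
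\qquad
i\partial h\wedge\dbar h\leq h\cdot n\rho^{n-1}(1-\rho)\,\theta.
\]
Finally, $n\rho^{n-1}(1-\rho)\leq(1+\rho+\dots+\rho^{n-1})(1-\rho)=1-h$.
\end{proof}

\section{A monotonicity theorem from H\"ormander's estimate}

Let $(E,e^{-\varphi})$ be a holomorphic line bundle with a smooth metric over $(X,\omega)$. For $E$-valued $(n,0)$-forms, define the pointwise inner product by
\[
\langle u,v\rangle\,\omega^n:=i^{n^2}u\wedge\bar v\,e^{-\varphi},\qquad |u|^2:=\langle u,u\rangle.
\]
We use H\"ormander's estimate \cite{H} in Demailly's version for singular weights \cite[Th\'eor\`eme 5.1]{D}. We state it for the equation $\dbar v=\dbar(\chi u)$, writing the solution as $v=\chi u-f$.

\begin{theorem}[H\"ormander, Demailly]\label{th:H}
Let $\psi$ be a function on $X$ such that $\varphi+\psi$ is locally plurisubharmonic, and suppose that the absolutely continuous part $\Theta$ of $\ddb(\varphi+\psi)$ satisfies $\Theta\geq\varepsilon\omega$ for some $\varepsilon>0$. Let $\chi$ be a real $C^1$ function, $u$ a holomorphic section of $K_X+E$ near the support of $\chi$, and $H\geq0$ a measurable function, zero off that support, with $i\partial\chi\wedge\dbar\chi\leq H\,\Theta$ almost everywhere. Then there is $f\in H^0(X,K_X+E)$ such that
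\begin{equation}\label{eq:H}
\int_X|\chi u-f|^2e^{-\psi}\,\omega^n\leq\int_XH\,|u|^2e^{-\psi}\,\omega^n,
\end{equation}
provided the right hand side is finite.
\end{theorem}

Theorems A and B will both follow from the next estimate.

\begin{theorem}\label{th:main}
Suppose that $\omega$ has sectional curvature at most $1$, that ${\rm inj}(x)\geq\pi$, and that $\ddb\varphi\geq\lambda n\,\omega/2$ for a constant $\lambda>1$. Then
\[
{\rm K}_\varphi(x)\geq\frac{\lambda-1}{(4\pi)^n}\,\omega^n(x).
\]
\end{theorem}

\begin{proof}
We may assume ${\rm inj}(x)>\pi$: replace $(\omega,\lambda)$ by $(c\,\omega,\lambda/c)$ with $1<c<\lambda$, which does not change ${\rm K}_\varphi$, and let $c\to1$ at the end. Take $h$ and $\theta$ from Corollary \ref{co:h}, and fix a unit vector $e$ in the fiber of $K_X+E$ at $x$. For $t\geq0$ put $D:=1+th$ and
\[
M(t):=\inf\Big\{\int_X\frac{1+t}{D^\lambda}\,|u|^2\,\omega^n:\ u\in H^0(X,K_X+E),\ u(x)=e\Big\}.
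\]
Then ${\rm K}_\varphi(x)=\omega^n(x)/M(0)$. We shall show that $M$ is finite and nondecreasing, with limit at most $(4\pi)^n/(\lambda-1)$.

\medskip\noindent
\emph{Step 1: the weight.} Put
\[
\psi:=\log h+(\lambda-1)\log D,\qquad \gamma:=i\partial h\wedge\dbar h.
\]
By the chain rule, $\ddb\log D=\frac{th}{D}\,\ddb\log h+\frac{t}{hD^2}\,\gamma$. Since $\ddb\varphi\geq\lambda\theta$, the first inequality in \eqref{eq:h} gives, almost everywhere,
\begin{equation}\label{eq:Theta}
\Theta\geq(\lambda-1)\big(\theta+\ddb\log D\big)\geq(\lambda-1)\Big(\frac{\theta}{D}+\frac{t\,\gamma}{hD^2}\Big).
\end{equation}
The function $\psi$ is locally $C^{1,1}$ off $x$ and tends to $-\infty$ at $x$. So $\varphi+\psi$ is locally plurisubharmonic off $x$, hence also across $x$, and Theorem \ref{th:H} applies. Moreover $e^{-\psi}$ is comparable to $r^{-2n}$ near $x$ and is not integrable there. Therefore \eqref{eq:H} forces
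\begin{equation}\label{eq:value}
f(x)=(\chi u)(x).
\end{equation}
In particular, take a local holomorphic section $u$ with $u(x)=e$, a cutoff $\chi$ equal to $1$ near $x$, and $H=C|d\chi|^2$ with $C$ large. We obtain a global holomorphic section with value $e$ at $x$, so $M$ is finite.

\medskip\noindent
\emph{Step 2: monotonicity.} Since $H^0(X,K_X+E)$ is finite dimensional, $M(t)$ is attained by a unique section $u_t$. It is determined by $u_t(x)=e$ and the linear equations
\begin{equation}\label{eq:orth}
\int_X\langle u_t,f\rangle\,D^{-\lambda}\,\omega^n=0\qquad\text{for all } f\in H^0(X,K_X+E)\text{ with }f(x)=0,
\end{equation}
so it depends smoothly on $t$. As \eqref{eq:orth} applies to $f=\partial u_t/\partial t$, only the derivative of the factor $(1+t)D^{-\lambda}$ contributes to $M'$:
\begin{equation}\label{eq:derivative}
M'(t)=\int_X\frac{(1-h)-(\lambda-1)(1+t)h}{D^{\lambda+1}}\,|u_t|^2\,\omega^n.
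\end{equation}
By \eqref{eq:Theta} and the second inequality in \eqref{eq:h},
\[
h(1-h)D^2\,\Theta\geq(\lambda-1)\big(D+t(1-h)\big)\gamma=(\lambda-1)(1+t)\,\gamma.
\]
Since $\dbar(h/D)=\dbar h/D^2$, we may apply Theorem \ref{th:H} with
\[
u=u_t,\qquad\chi=\frac hD,\qquad H=\frac{h(1-h)}{(\lambda-1)(1+t)D^2}.
\]
Note that $He^{-\psi}$ and $\chi^2e^{-\psi}$ are bounded. The resulting section $f$ vanishes at $x$ by \eqref{eq:value}. Now $\chi e^{-\psi}=D^{-\lambda}$, so \eqref{eq:orth} says that $\chi u_t$ is orthogonal to $f$ in $L^2(e^{-\psi}\omega^n)$. Hence \eqref{eq:H} remains true with $f$ deleted:
\begin{equation}\label{eq:key}
\int_X\frac{h}{D^{\lambda+1}}\,|u_t|^2\,\omega^n\leq\frac1{(\lambda-1)(1+t)}\int_X\frac{1-h}{D^{\lambda+1}}\,|u_t|^2\,\omega^n.
\end{equation}
By \eqref{eq:derivative}, this is exactly $M'(t)\geq0$.

\medskip\noindent
\emph{Step 3: the limit.} Put $\mu(s):=\int_{\{h<s\}}|u_0|^2\,\omega^n$. We have $|u_0(x)|=1$, $h\sim(r/2)^{2n}$ at $x$, and $\int_{\{r<R\}}\omega^n\sim\pi^nR^{2n}$ as $R\to0$. So $\mu(s)/s\to(4\pi)^n$ as $s\to0$, and $\mu(s)/s$ is bounded on $(0,\infty)$. Use $u_0$ as a competitor for $M(t)$ and write $D^{-\lambda}=\lambda\int_{th}^\infty(1+y)^{-\lambda-1}dy$. By Fubini's theorem and dominated convergence, as $t\to\infty$,
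\[
M(0)\leq M(t)\leq\lambda\int_0^\infty\frac{(1+t)\,\mu(y/t)}{(1+y)^{\lambda+1}}\,dy
\longrightarrow\lambda\int_0^\infty\frac{(4\pi)^n\,y}{(1+y)^{\lambda+1}}\,dy=\frac{(4\pi)^n}{\lambda-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems A and B}

\begin{proof}[Proof of Theorem A]
The metric $\omega:=\omega_\phi/n$ has sectional curvature at most $1$, and its nonconstant closed geodesics have length at least $2\pi$. By Theorem \ref{th:riem}(2), ${\rm inj}(x)\geq\pi$ for every $x$. Theorem \ref{th:main} with $(E,\varphi)=(L,\phi)$ and $\lambda=2$ gives
\[
{\rm K}_\phi\geq\frac{\omega^n}{(4\pi)^n}=\frac{n!}{(4\pi n)^n}\,{\rm MA}_\phi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B]
In the same way, $\omega:=\omega_\phi/(2n)$ has sectional curvature at most $1$ and injectivity radius at least $\pi$. Give $E:=L-K_X$ the metric with local weights $\varphi:=\phi-\log\det(\phi_{j\bar k})$. Then $K_X+E=L$, ${\rm K}_\varphi={\rm B}_\phi\,{\rm MA}_\phi$, and
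\[
\ddb\varphi=\omega_\phi+{\rm Ric}\,\omega_\phi\geq\omega_\phi/2=n\,\omega.
\]
Theorem \ref{th:main} with $\lambda=2$ gives ${\rm B}_\phi\,{\rm MA}_\phi\geq\omega^n/(4\pi)^n=n!\,(8\pi n)^{-n}\,{\rm MA}_\phi$.
\end{proof}

\noindent
\textbf{Remark.} \emph{The hypotheses of Theorems A and B pass from $\phi$ to $m\phi$, so the same bounds hold for every positive integer $m$. For $n=1$, under the hypotheses of Theorem A, one may also take $\omega=\omega_\phi$, $\varphi=m\phi$ and $\lambda=2m$ in Theorem \ref{th:main}. This recovers the estimate ${\rm K}_{m\phi}\geq\frac{2m-1}{4\pi}\,\omega_\phi$ of \cite[Theorem A]{Te}, which is an equality on the round sphere of curvature $1$.}

\begin{thebibliography}{HTW}

\bibitem[B]{B} B. Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. (2) \textbf{169} (2009), 531--560.

\bibitem[BC]{BC} B. Berndtsson and P. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

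\bibitem[BL]{BL} B. Berndtsson and L. Lempert, \emph{A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan \textbf{68} (2016), 1461--1472.

\bibitem[C]{C} B.-Y. Chen, \emph{The weight-lowering technique and the Ohsawa--Takegoshi extension theorem}, arXiv:2612.27301.

\bibitem[D]{D} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem[DS]{DS} S. Donaldson and S. Sun, \emph{Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. \textbf{213} (2014), 63--106.

\bibitem[HTW]{HTW} Y. He, J. Testorf and X. Wang, \emph{Ross--Witt Nystr\"om correspondence and Ohsawa--Takegoshi extension}, arXiv preprint, 2023.

\bibitem[H]{H} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

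\bibitem[P]{P} P. Petersen, \emph{Riemannian Geometry}, 3rd ed., Graduate Texts in Mathematics 171, Springer, 2016.

\bibitem[Te]{Te} J. Testorf, \emph{Explicit estimates for the Bergman kernel form}, arXiv:2608.03493.

\bibitem[T]{T} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem[W]{W} X. Wang, \emph{An explicit estimate of the Bergman kernel for positive line bundles}, arXiv:2103.09220.

\end{thebibliography}

\end{document}
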